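\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tor}{\mathrm{Tor}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hermite--Einstein metrics via the maximum principle]
{Hermite--Einstein metrics on normal K\"ahler spaces via the maximum principle}
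\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Preliminaries and main result}

\subsection{Abstract}
Cao, Graf, Naumann, P\u aun, Peternell and Wu \cite[Theorem 1.2]{CGNPPW} constructed
Hermite--Einstein metrics on stable reflexive sheaves over compact normal K\"ahler spaces,
with estimates near the singular set. This note gives a simpler proof of their theorem.
\smallskip

\noindent $\bullet$ The uniform mean-value inequality on a resolution, which they take from
the Monge--Amp\`ere estimates of Guo, Phong and Sturm, follows from the maximum principle
and one explicit barrier. This is done in Section 2.
\smallskip

\noindent $\bullet$ On the resolution we solve a perturbed equation, which always has a
solution. The perturbation is removed in the same limit that contracts the exceptional
divisor. Thus the proof needs neither the openness of stability nor the
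Donaldson--Uhlenbeck--Yau theorem. See Sections 3 and 4.
\smallskip

\noindent $\bullet$ All the estimates are recovered, and the gradient estimate holds without
its logarithmic weight.

\subsection{Hermitian metrics on reflexive sheaves}
Throughout, $X$ is a compact connected normal complex space of dimension $n$, and $\omega_X$
is a K\"ahler form, locally the restriction of a K\"ahler form under an embedding in some
$\CC^N$. We put $dV=\omega_X^n$ and write $\Vol$ for the corresponding measure. Let $\cF$ be
a reflexive sheaf of rank $r$. The set $Z$ where $X$ is singular or $\cF$ is not locally free
has codimension at least two, and $X_0:=X\setminus Z$ is connected. We fix a function $\phi_Z$
with $\sup\phi_Z<0$ which is locally of the form $\log\sum|f_i|^2+O(1)$, where the $f_i$
generate the ideal of $Z$.

The degree of a torsion-free sheaf $\cG$ is
$\deg\cG=\int c_1(\pi^\star\cG/\Tor)\wedge\pi^\star\omega_X^{n-1}$, computed on any
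resolution $\pi$. The sheaf $\cF$ is \emph{stable} if $\deg\cG/\rk\cG<\deg\cF/r$ for all
coherent $\cG\subset\cF$ with $0<\rk\cG<r$. The Hermite--Einstein equation for a metric $h$
on $\cF|_{X_0}$ is
\[
\ii\Lambda_{\omega_X}\Theta(\cF,h)=\lambda\,\Id,\qquad
\lambda:=\frac{2\pi n\deg\cF}{r\Vol(X_0)}.
\]
The reference metric is the one used in \cite{CGNPPW}. Take a finite open cover $(A_\alpha)$
of $X$ with surjections $\cO_{A_\alpha}^{q_\alpha}\to\cF|_{A_\alpha}$, and a subordinate
smooth partition of unity $(\rho_\alpha)$. If $h_\alpha$ is the quotient of the flat metric
over $A_\alpha\cap X_0$, then $h_{\cF,0}:=\sum\rho_\alpha h_\alpha$.

\begin{thm}\label{HE}
If $\cF$ is stable, then $\cF|_{X_0}$ carries a metric $h_\cF=h_{\cF,0}\exp(s)$ such that:
\begin{enumerate}
\item[\rm(i)] $h_\cF$ is a smooth solution of the Hermite--Einstein equation on $X_0$.
\item[\rm(ii)] For some constants $C,N>0$ we have, everywhere on $X_0$,
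\[
\Tr\exp(s)\leq C,\qquad \exp(s)\geq Ce^{N\phi_Z}\Id .
\]
\item[\rm(iii)] With $D'$ the $(1,0)$-part of the Chern connection of $h_{\cF,0}$,
\[
\int_{X_0}|D's|^2_{h_{\cF,0}}\,dV<\infty,\qquad
\int_{X_0}|\Theta(\cF,h_\cF)|^2_{h_\cF}\,dV<\infty .
\]
A fortiori $\int_{X_0}(-\phi_Z)^{-1}|D's|^2_{h_{\cF,0}}\,dV<\infty$.
\end{enumerate}
\end{thm}

\begin{remark}\label{norm}
The curvature is measured with $h_\cF$, as in the admissibility condition of \cite{BS94} and
as in \cite[Section 5.1]{CGNPPW}, where this bound is applied. The wording of
\cite[Theorem 1.2]{CGNPPW} could also be read as measuring it with $h_{\cF,0}$. That reading is
false: see Section \ref{example}, which is not needed for the proof.
\end{remark}

Bando and Siu \cite{BS94} treated reflexive sheaves on a smooth $X$, and Chen and Wentworth
\cite{CW} a class of projective varieties. In general, admissible Hermite--Einstein metrics
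were constructed by X.~Chen \cite{Chen}, and the estimates are due to \cite{CGNPPW}. Both
papers, and Pan's non-K\"ahler extension \cite{Pan}, have three stages. They show that
stability persists for nearby metrics on a resolution (by \cite{Toma} in the K\"ahler case).
They then apply the existence theorem for compact manifolds. Finally they use stability a
second time to control the limit. For this last stage \cite{Chen} relies on gauge-theoretic
compactness, \cite{CGNPPW} on \cite{GPS} and the method of Simpson \cite{Sim88}, and
\cite{Pan} on a uniform Sobolev inequality proved with Monge--Amp\`ere equations. Ou's heat
flow approach \cite{Ou} also requires such a Sobolev inequality, cf.~\cite{GPSS}.
The proof below is simpler in two respects.
\begin{enumerate}
\item \emph{The analysis near $Z$ is elementary.} A small power of the norm of a section
defining the exceptional divisor is bounded, and near the divisor it is strictly subharmonic
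for all the approximating metrics at once. This reduces upper bounds to a fixed compact
subset of $X_0$.
\item \emph{The first two stages disappear.} There is a single limit, and stability is used
once.
\end{enumerate}

\noindent Several ideas are borrowed. The perturbed equation and the way a degenerate limit
yields a subsheaf are due to Uhlenbeck and Yau \cite{UY86}; we use $H(H+c)^{-1}$ where they use
$H^\sigma$. Lemma \ref{lower} is contained in \cite[Theorem 1.1]{CGNPPW}, see also
\cite{Dem92,Ou}, and we reprove it. The curvature bound is obtained as in \cite{BS94}. Our
barrier is a model potential for conic metrics, cf.~\cite{Don12}; similar functions serve as
Monge--Amp\`ere subsolutions in \cite{GuTr}. Adding a small logarithmic pole in the maximum
principle is Tsuji's trick \cite{Tsu}.

\subsection{Results used without proof}\label{tools}
Besides desingularisation (recalled in Section \ref{desing}) and linear elliptic theory, we
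use three classical local theorems.
\begin{enumerate}
\item[(A)] \emph{Interior estimate} (\cite[Proposition 1]{BS94}, see also
\cite[Appendix C]{JW}). Let $h$ be a smooth metric on the trivial bundle over a ball in
$\CC^n$ with a K\"ahler metric, and let $0<\alpha<1$. The $\cC^{1,\alpha}$ norm of $h$ on a
smaller ball is bounded in terms of the sup norms of $h$, $h^{-1}$, $\Lambda\Theta(h)$ and
bounds for the K\"ahler metric.
\item[(B)] \emph{Weakly holomorphic subbundles} (\cite{UY86}, see also \cite{Pop}; the
statement is local, cf.~\cite[\S5]{Sim88}). Let $Q$ be a $W^{1,2}_{\rm loc}$ endomorphism of a
Hermitian holomorphic bundle, with $Q=Q^\star=Q^2$ and $(1-Q)\dbar Q=0$. Then $Q$ is almost
everywhere the orthogonal projection onto a saturated coherent subsheaf.
\item[(C)] \emph{Levi extension} (\cite[Chapter 9]{GR}). On a normal space, meromorphic
functions extend across analytic subsets of codimension at least two.
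\end{enumerate}

\tableofcontents

\section{Mean-value inequality}

\subsection{Desingularisation of sheaves}\label{desing}
By the theorems of Rossi \cite{Ros68} and Hironaka \cite{Hir}, there is a composition of
blow-ups $\pi:\wh X\to X$, biholomorphic over $X_0$, such that $\wh X$ is smooth,
$E:=\pi^\star\cF/\Tor$ is locally free, and $D:=\pi^{-1}(Z)=\bigcup D_i$ is a simple normal
crossing divisor. We identify $X_0$ with $\wh X\setminus D$ and put $\omega:=\pi^\star\omega_X$.
As for any such composition of blow-ups, there are numbers $a_i>0$ and smooth metrics on the
$\cO(D_i)$ for which
\[
\wh\omega:=\omega-\sum a_i\ii\Theta(\cO(D_i))
\]
is K\"ahler. Since $\omega\geq0$, we may scale the $a_i$ down so that $\sum a_i<1$. Let
$\sigma_i$ be the canonical section of $\cO(D_i)$, and set
\[
\phi:=\sum a_i\log|\sigma_i|^2-\text{const}\leq-1 .
\]
Then $\ii\ddbar\phi=\wh\omega-\omega$ on $X_0$, and $\ii\ddbar\phi\geq-\omega$ on $\wh X$ in
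the sense of currents. All powers of $|\phi|$ are integrable on $\wh X$. By the
Nullstellensatz, $\phi/\phi_Z$ lies between two positive constants.

For $0\leq t\leq1$ we write
\[
\omega_t:=\omega+t\wh\omega,\qquad dV_t:=\omega_t^n,\qquad
\Delta_t:=\Lambda_t\ii\ddbar,\qquad K_t(h):=\Lambda_t\ii\Theta(E,h),
\]
where $\Lambda_t$ is the trace with respect to $\omega_t$ (on $X_0$ only, if $t=0$). Forms are
measured with $\omega_t$. The letter $C$ denotes positive constants \emph{independent of $t$}.
We have
\begin{equation}\label{basic}
\omega\leq\omega_t\leq C\wh\omega,\qquad
\Delta_t\phi\geq\Lambda_t\wh\omega-n\geq-n\quad\text{on }X_0 .
\end{equation}
If $k$ is a smooth metric on $E$, then $K_t(k)dV_t=n\ii\Theta(E,k)\wedge\omega_t^{n-1}$ is a
smooth form on $\wh X$, polynomial in $t$. In particular
\begin{equation}\label{dom}
(1+|K_t(k)|)\,dV_t\leq C\wh\omega^n .
\end{equation}
Define $\lambda_t$ by $\int\Tr(K_t(k)-\lambda_t)dV_t=0$; here and below scalars stand for
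multiples of $\Id$. It is independent of $k$ and continuous in $t\in[0,1]$, and
$\lambda_0=\lambda$.

Over $\pi^{-1}(A_\alpha)$ the map $\cO^{q_\alpha}\to E$ is a surjection of vector bundles.
Hence $h_{\cF,0}$ extends to a smooth metric on $E$. It is therefore uniformly equivalent to
the following one.

\begin{lemme}\label{lower}
There is a smooth metric $h_E$ on $E$ with $K_t(h_E)\geq-C$ for all $t$.
\end{lemme}

\begin{proof}
Let $\xi\mapsto\xi_\alpha$ be the dual embedding $E^\star\to\cO^{q_\alpha}$. Choose smooth real
functions $\theta_\alpha$ on $X$, compactly supported in $A_\alpha$ and without common zero.
Let $h_E$ be dual to the metric $|\xi|^2:=\sum\theta_\alpha^2|\xi_\alpha|^2$. For $f$
holomorphic and $\gamma:=\theta\,\partial f+2f\,\partial\theta$ one has
\[
\ddbar(\theta^2|f|^2)=\gamma\wedge\bar\gamma
+2|f|^2(\theta\,\ddbar\theta-\partial\theta\wedge\dbar\theta).
\]
For $\theta=\theta_\alpha$ the last bracket is bounded with respect to $\omega$, because
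$\theta_\alpha$ is smooth on $X$. Over the support of $\theta_\alpha$ we have
$|\xi_\alpha|\leq C|\xi|$ by compactness. So $\ii\ddbar|\xi|^2\geq-C|\xi|^2\omega$, and hence
$\Delta_t|\xi|^2\geq-C|\xi|^2$, for every local holomorphic section $\xi$ of $E^\star$. At a
given point we can prescribe $\xi$ and ask that $D'\xi=0$. There
$\Delta_t|\xi|^2=-\langle\Lambda_t\ii\Theta(E^\star)\xi,\xi\rangle$, and the lemma follows by
duality.
\end{proof}

\subsection{Mean-value inequality}
The next statement takes the place of \cite{GPS}.

\begin{thm}\label{mv}
For every $b>0$ there is $C>0$ with the following property. If $t\in[0,1]$, and
$u\in\cC^2(X_0)$ is bounded above and satisfies $\Delta_tu\geq-b$, then
\[
\Vol\{u\geq\sup u-C\}\geq1/C .
\]
In particular $\sup u\leq C\big(1+\int_{X_0}|u|\,dV\big)$.
\end{thm}

\begin{proof}
The barrier is $e^\phi$. Near a point of $D$ take coordinates in which
$D=(z_1\cdots z_l=0)$ and $\phi-\sum_{i\leq l}a_i\log|z_i|^2$ is smooth. When
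$\varrho:=\min_{i\leq l}|z_i|$ is small, we have $|\partial\phi|_{\wh\omega}\geq(C\varrho)^{-1}$
and $e^\phi\geq C^{-1}\varrho^{2\sum a_i}$. As $\sum a_i<1$, the function
$e^\phi|\partial\phi|^2_{\wh\omega}$ tends to $+\infty$ along $D$. By \eqref{basic},
\[
\Delta_te^\phi=e^\phi\big(\Delta_t\phi+|\partial\phi|_{\omega_t}^2\big)
\geq-n+C^{-1}e^\phi|\partial\phi|^2_{\wh\omega}\geq1
\]
outside a compact set $L\subset X_0$ which does not depend on $t$.

For $0<\delta\leq1/n$, the function $u+(b+2)e^\phi+\delta\phi$ tends to $-\infty$ along $D$,
and its Laplacian is at least $1$ on $X_0\setminus L$. So it attains its maximum on $L$.
Letting $\delta\to0$ gives
\[
\sup_{X_0}u\leq\max_Lu+b+2 .
\]
Near $L$ the operators $\Delta_t$ are uniformly elliptic, and $(\Delta_t+b)e^u\geq0$. The
usual local mean-value inequality \cite[Theorem 9.20]{GT} gives
$\max_Le^u\leq C\int e^udV$. Thus $\int e^{u-\sup u}dV\geq1/C$. For any $R>0$ this integral is
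at most $\Vol\{u\geq\sup u-R\}+e^{-R}\Vol(X_0)$, and it suffices to take $R$ large.
\end{proof}

\section{Approximate solutions and uniformity properties}

\noindent Stability plays no role in this section, and $0<t\leq1$. Let $k$ and $h=kH$ be smooth
metrics on $E$. Adjoints, norms and $D'$ refer to $k$. Since
$\Theta(E,h)=\Theta(E,k)+\dbar(H^{-1}D'H)$, the Leibniz rule gives, for every Hermitian
endomorphism $P$,
\begin{equation}\label{id}
-\ii\Lambda_t\dbar\Tr(PH^{-1}D'H)
=\Tr\big(P(K_t(k)-K_t(h))\big)+\langle H^{-1}D'H,D'P\rangle .
\end{equation}
We shall take $P=H$, $P=H(H+c)^{-1}$ and $P=\log H$ in turn. The first choice reads
\begin{equation}\label{trace}
\Delta_t\Tr H=\Tr\big(H(K_t(k)-K_t(h))\big)+|H^{-1/2}D'H|^2 .
\end{equation}

The following lemma is the easy half of \cite{UY86}. We include the argument because our
reference metric is prescribed.

\begin{lemme}\label{exist}
There is a smooth metric $h_t=h_EH_t$ on $E$ such that
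\begin{equation}\label{eq}
K_t(h_t)=\lambda_t-t\log H_t .
\end{equation}
Moreover $t\log(\Tr H_t/r)\leq C$.
\end{lemme}

\begin{proof}
Fix $t$ and consider the equation $K_t(kH)=\lambda_t-t\log H$ for a variable reference metric
$k$. Any metric $h$ solves it for $k_0:=h\exp\big((K_t(h)-\lambda_t)/t\big)$. We use the
continuity method, with $k$ on the segment from $k_0$ to $h_E$.

\emph{Closedness.} By convexity, $\Tr(H\log H)\geq\Tr H\cdot\log(\Tr H/r)$. Hence
\eqref{trace}, at a maximum point of $\Tr H$, shows that
\[
K_t(k)-\lambda_t\geq-b\quad\Longrightarrow\quad t\log(\Tr H/r)\leq b .
\]
The same argument on $E^\star$ bounds $H^{-1}$. Then (A) and the Schauder estimates bound all
derivatives of $H$. For $k=h_E$, the implication above and Lemma \ref{lower} also give the last
assertion.

\emph{Openness.} Use $h=kH$ to view $K_t(h)-\lambda_t+t\log H$ as a Hermitian form. At a
solution, its linearisation in the direction $h\eta$ is
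\[
\eta\longmapsto\ii\Lambda_t\dbar D'_h\eta+t\,(d\log)_H(H\eta),
\]
acting on $h$-Hermitian endomorphisms. This operator has the symbol of a Laplacian, so its
index is zero. Its first term has $L^2(h)$ product $\|D_h'\eta\|^2$ with $\eta$. In an
$h$-orthonormal eigenbasis of $H$, its second term multiplies each entry of $\eta$ by a
positive number. The operator is thus injective, hence invertible, and the implicit function
theorem applies.
\end{proof}

Taking the trace of \eqref{eq}, and then integrating, we find
\begin{equation}\label{det}
\Delta_t\log\det H_t=\Tr(K_t(h_E)-\lambda_t)+t\log\det H_t,\qquad
\int_{\wh X}\log\det H_t\,dV_t=0 .
\end{equation}
Fix $N>0$ with $\Tr\ii\Theta(E,h_E)\leq N\wh\omega$.

\begin{lemme}\label{uv}
The functions
\[
u_t:=\log(1+\Tr H_t),\qquad v_t:=N\phi-\log\det H_t
\]
satisfy $\Delta_tu_t\geq-C$ and $\Delta_tv_t\geq-C$ on $X_0$. Each is bounded above, so
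Theorem \ref{mv} applies to both.
\end{lemme}

\begin{proof}
By \eqref{trace}, \eqref{eq}, Lemma \ref{lower} and the inequality $x\log x\geq-1$,
\[
\Delta_t\Tr H_t\geq-C(1+\Tr H_t)+|H_t^{-1/2}D'H_t|^2 .
\]
The claim for $u_t$ follows, since $|\partial\Tr H_t|^2\leq\Tr H_t\cdot|H_t^{-1/2}D'H_t|^2$.
Next, $t\log\det H_t\leq C$ by Lemma \ref{exist}. So \eqref{det} gives
$\Delta_t\log\det H_t\leq N\Lambda_t\wh\omega+C$, and the claim for $v_t$ follows from
\eqref{basic}.
\end{proof}

\begin{lemme}\label{energy}
For every constant $c>0$, the endomorphism $P=H_t(H_t+c)^{-1}$ satisfies
\[
\int_{\wh X}|P^{-1/2}D'P|^2dV_t\leq
-\int_{\wh X}\Tr\big(P(K_t(h_E)-\lambda_t)\big)dV_t\leq C ,
\]
where the norm and $D'$ refer to $h_E$, and $C$ is also independent of $c$.
\end{lemme}

\begin{proof}
Write $H=H_t$. We have $0<P<1$, so the second inequality follows from \eqref{dom}.
Differentiating $1-P=c(H+c)^{-1}$ gives $D'P=P(H^{-1}D'H)(1-P)$. Therefore
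\[
\langle H^{-1}D'H,D'P\rangle=|P^{-1/2}(D'P)(1-P)^{-1/2}|^2\geq|P^{-1/2}D'P|^2 .
\]
Now integrate \eqref{id} over $\wh X$ and insert \eqref{eq}. It remains to see that
$\int\Tr(P\log H)dV_t\geq0$. By \eqref{det} we may replace $P$ by $P-\frac1{1+c}$ in this
integral. The integrand is then nonnegative, because $\frac x{x+c}-\frac1{1+c}$ has the sign
of $\log x$.
\end{proof}

\section{Proof of Theorem \ref{HE}}

\noindent Put $M_t:=\max_{\wh X}\Tr H_t$. There is a sequence $t_j\to0$ along which either
\begin{enumerate}
\item[(1)] $M_t$ is bounded, or
\item[(2)] $M_t$ tends to infinity.
\end{enumerate}
From now on $t$ runs through this sequence. The first case produces $h_\cF$, and the second
contradicts stability.

\subsection{The first case}
The function $\log\det H_t$ is uniformly bounded above and has integral zero, so its
$L^1(dV_t)$ norm is bounded. As $dV\leq dV_t$, we get $\int|v_t|dV\leq C$. Theorem \ref{mv}
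gives $v_t\leq C$, that is, $\det H_t\geq C^{-1}e^{N\phi}$. All eigenvalues of $H_t$ are at
most $C$, so
\begin{equation}\label{C0}
C^{-1}e^{N\phi}\leq H_t\leq C,\qquad |K_t(h_t)-\lambda_t|=t|\log H_t|\leq Ct|\phi| .
\end{equation}
The norm of $\log H_t$ is the same for $h_E$ and $h_t$, as it is Hermitian for both. By (A),
\eqref{eq} and the Schauder estimates, a subsequence of $(h_t)$ converges in
$\cC^\infty_{\rm loc}(X_0)$ to a metric $h_\cF$ with $K_0(h_\cF)=\lambda$. This is (i).
Recall that $h_{\cF,0}$ is equivalent to $h_E$, that $\phi\geq C\phi_Z$ and that
$\sup\phi_Z<0$. Hence \eqref{C0} gives (ii), with a larger $N$.

By Fatou's lemma, (iii) reduces to uniform bounds for the corresponding integrals of $h_t$.
\smallskip

\noindent $\bullet$ \emph{The curvature.} We may assume $n\geq2$, since otherwise $Z$ is empty.
The standard pointwise identity for $\Theta_t:=\ii\Theta(E,h_t)$ is
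\[
|\Theta_t|_{h_t}^2dV_t=|K_t(h_t)|^2_{h_t}dV_t
-n(n-1)\Tr(\Theta_t\wedge\Theta_t)\wedge\omega_t^{n-2}.
\]
The first term on the right is at most $C\phi^2\wh\omega^n$, by \eqref{C0}. By Chern--Weil
theory the integral of the second is a fixed polynomial in $t$. So
$\int|\Theta_t|^2_{h_t}dV_t\leq C$.
\smallskip

\noindent $\bullet$ \emph{The gradient.} Write $h_t=h_{\cF,0}\exp(s_t)$, so that
$|s_t|\leq C|\phi|$ by \eqref{C0}. We apply \eqref{id} with $k=h_{\cF,0}$, $H=e^{s_t}$ and
$P=s_t$. From $H^{-1}D'H=\int_0^1e^{-\tau s_t}(D's_t)e^{\tau s_t}d\tau$ we get
$\Tr(s_tH^{-1}D'H)=\frac12\partial|s_t|^2$ and, in an eigenbasis of $s_t$,
\[
\langle H^{-1}D'H,D's_t\rangle\geq|D's_t|^2\int_0^1e^{-2\tau|s_t|}d\tau
\geq\frac{|D's_t|^2}{1+2|s_t|}\geq\frac{|D's_t|^2}{C|\phi|}.
\]
Multiply \eqref{id} by $|\phi|=-\phi$ and integrate. By \eqref{dom} and \eqref{C0},
\[
\frac1C\int_{\wh X}|D's_t|^2dV_t\leq
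\frac12\int_{\wh X}(-\phi)\,\Delta_t|s_t|^2\,dV_t+C\int_{\wh X}|\phi|^3\wh\omega^n .
\]
The function $|s_t|^2$ is smooth on $\wh X$, and $\ii\ddbar\phi\geq-\omega_t$ as currents. So
the first integral on the right is at most $n\int|s_t|^2dV_t\leq C$. This proves (iii).

\subsection{The second case}
We index by $j$ instead of $t_j$ and pass to subsequences freely. The reference metric is
$h_E$. Put $G_j:=H_j/M_j$, so that $0<G_j\leq1$.
\smallskip

\noindent $\bullet$ \emph{The limit of $G_j$ is nonzero and degenerate.} By Lemma \ref{energy}
with $c=M_j$, the Hermitian endomorphisms $G_j(G_j+1)^{-1}$ are bounded in
$W^{1,2}_{\rm loc}(X_0)$. By Rellich's theorem we may assume that they converge almost
everywhere. Then $G_j$ converges almost everywhere to some $G\geq0$.

Theorem \ref{mv}, applied to $u_j$, shows that $\Tr G_j\geq1/C-1/M_j$ on a set of volume at
least $1/C$. By \eqref{det}, $\sup v_j$ is at least the $dV_j$-mean of $N\phi$, so
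$\sup v_j\geq-C$. Theorem \ref{mv}, applied to $v_j$, then shows that
$\det G_j\leq CM_j^{-r}$ on a set of volume at least $1/C$. For each of these two sequences of
sets, the points lying in infinitely many of them form a set of volume at least $1/C$. Hence
\begin{equation}\label{rank}
\Vol\{G\neq0\}>0,\qquad\Vol\{\det G=0\}>0 .
\end{equation}

\noindent $\bullet$ \emph{The kernel of $G$ is a subsheaf over $X_0$.} Let $Q$ be the
orthogonal projection onto the kernel of $G$, and let $P:=1-Q$. By dominated convergence,
\[
P=\lim_{\delta\to0}\ \lim_{j\to\infty}G_j(G_j+\delta)^{-1}\quad\text{in }L^2(dV).
\]
After a diagonal extraction there are thus $c_j>0$ such that $P_j:=H_j(H_j+c_j)^{-1}$ tends
to $P$ almost everywhere. By Lemma \ref{energy} we may assume that
$\beta_j:=P_j^{-1/2}D'P_j$ converges weakly in $L^2_{\rm loc}(X_0)$ to some $\beta$. Since
$P_j^{1/2}\to P$ boundedly almost everywhere, the relation $D'P_j=P_j^{1/2}\beta_j$ passes to
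the limit:
\[
D'P=P\beta .
\]
So $Q\in W^{1,2}_{\rm loc}$, $|D'Q|\leq|\beta|$ and $Q\,D'Q=0$. Taking adjoints, we obtain
$(1-Q)\dbar Q=(\dbar Q)Q=0$. By (B), $Q$ is the projection onto a saturated subsheaf
$\cG_0\subset\cF|_{X_0}$. Its rank $m$ is constant because $X_0$ is connected, and $0<m<r$ by
\eqref{rank}.

Now let $j\to\infty$ in Lemma \ref{energy} for $P_j$. On the left we use weak lower
semicontinuity on compact subsets of $X_0$. On the right we use \eqref{dom} and dominated
convergence. Since $\int\Tr(K_0(h_E)-\lambda)dV=0$, the result is
\begin{equation}\label{destab}
\int_{X_0}|D'Q|^2dV\leq\int_{X_0}\Tr\big(Q(K_0(h_E)-\lambda)\big)dV .
\end{equation}

\noindent $\bullet$ \emph{The subsheaf extends to $X$} (compare \cite{UY86,Ou}). Let $U$ be a
small connected neighbourhood of a point of $Z$. By normality $U\setminus Z$ is connected.
Choose sections $e_1,\dots,e_r$ of $\cF|_U$ which generically form a basis, ordered so that
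$e_{m+1},\dots,e_r$ generically form a basis modulo $\cG_0$. For $i\leq m$ we have
$e_i\equiv\sum_{l>m}f_{il}e_l$ modulo $\cG_0$, with $f_{il}$ meromorphic on $U\setminus Z$. By
(C) the $f_{il}$ extend to $U$, and after shrinking $U$ they have a common denominator $g$. The
saturation of the subsheaf generated by the sections $g(e_i-\sum f_{il}e_l)$ is coherent and
agrees generically with $\cG_0$. Saturated subsheaves which agree generically are equal.
These local sheaves therefore glue to a saturated coherent $\cG\subset\cF$ extending $\cG_0$.
\smallskip

\noindent $\bullet$ \emph{The subsheaf destabilises $\cF$.} Pass to a smooth modification of
$\wh X$ on which the pull-back of $\cF/\cG$, modulo torsion, is locally free. This bundle is
the quotient of the pull-back of $E$ by a subbundle $S$. The sheaf $S$ differs from the
pull-back of $\cG$ only over a subset of $X$ of codimension at least two, and $\omega^{n-1}$
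vanishes on divisors lying over such a subset. So $\deg\cG=\int c_1(S)\wedge\omega^{n-1}$. The
formula for the curvature of a subbundle, together with \eqref{destab}, yields
\[
2\pi n\deg\cG=\int_{X_0}\big(\Tr(QK_0(h_E))-|D'Q|^2\big)dV
\geq m\lambda\Vol(X_0)=2\pi n\,\frac mr\deg\cF .
\]
This contradicts stability, and Theorem \ref{HE} is proved.\qed

\section{Complement: the norm of the curvature}\label{example}

\noindent We finish by justifying Remark \ref{norm}.

\begin{proposition}
On $\PP^3$ with the Fubini--Study metric there is a stable reflexive sheaf $\cF$ such that
$\int|\Theta(\cF,h_\cF)|^2_{h_{\cF,0}}dV=\infty$ for every metric $h_\cF$ satisfying
{\rm(i)} and {\rm(ii)}.
\end{proposition}

\begin{proof}
Let $W\subset\PP^2$ consist of six points not on a conic. Serre's construction gives a bundle
$V$ with an exact sequence $0\to\cO(-1)\to V\to\mathcal I_W(1)\to0$. We have $c_1(V)=0$,
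$c_2(V)=5$, $h^0(V)=0$ and $h^0(V(1))=1$. So $V$ is stable; let $h_V$ be its Hermite--Einstein
metric. Let $\nu:\PP^3\setminus\{o\}\to\PP^2$ be the projection from the origin $o$ of
$\CC^3\subset\PP^3$, and let $\cF$ be the reflexive extension of $\nu^\star V$. It is stable
of degree zero, as it restricts to $V$ on every plane missing $o$. The metric
$h:=\nu^\star h_V$ is Hermite--Einstein, because
$\Lambda\nu^\star\alpha=(1+|z|^{-2})\nu^\star\Lambda\alpha$ for $(1,1)$-forms $\alpha$.

Near $o$, the sheaf $\cF$ is generated by homogeneous generators $e_i\in H^0(V(d_i))$ of the
module $\bigoplus_dH^0(V(d))$, with $d_0=1$ and $d_i\geq2$ for $i>0$. Up to bounded factors,
$|\xi|^2_{h_{\cF,0}}=\sum|\xi(e_i)|^2$ for covectors $\xi$. In particular
$h_{\cF,0}\leq C|z|^{-2\max d_i}h$.

Suppose that $h_\cF=hH$ satisfies (i) and (ii). Then $\log\Tr H$ is subharmonic away from $o$,
by \eqref{trace}, and at most $C\log(1/|z|)$ near $o$. It extends subharmonically to $\PP^3$,
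so it is constant. Now \eqref{trace} gives $D'H=0$, whence
$\Theta(\cF,h_\cF)=\Theta(\cF,h)=:\Theta$.

The curvature of $h_V$ does not preserve the line $\cO(-1)\subset V$ everywhere on
$\PP^2\setminus W$. Otherwise $\ii\Theta(V,h_V)=\mathrm{diag}(f,-f)$ in the orthogonal
splitting, with $f$ a bounded primitive $(1,1)$-form, closed by the Bianchi identity. Such a
form extends harmonically to $\PP^2$, so it vanishes, contradicting $c_2(V)\neq0$.

By homogeneity, there is thus an open cone at $o$ on which an $h$-unit covector $\xi$ with
$\xi(e_0)=0$ satisfies $|\xi(\Theta e_0)|\geq C^{-1}|z|^{-1}$. But $|e_0|_{h_{\cF,0}}\leq C$
and $|\xi|_{h_{\cF,0}}\leq C|z|^2$. Hence $|\Theta|_{h_{\cF,0}}\geq C^{-1}|z|^{-3}$ on this
cone near $o$, and this is not square integrable.
\end{proof}

\begin{thebibliography}{CGNPPW}

\bibitem[BS94]{BS94} S.~Bando, Y.-T.~Siu, \emph{Stable sheaves and Einstein--Hermitian
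metrics}, in: Geometry and analysis on complex manifolds, World Scientific, 1994, 39--50.

\bibitem[CGNPPW]{CGNPPW} J.~Cao, P.~Graf, P.~Naumann, M.~P\u aun, T.~Peternell, X.~Wu,
\emph{Hermite--Einstein metrics in singular settings}, arXiv:2303.08773.

\bibitem[Che22]{Chen} X.~Chen, \emph{Admissible Hermitian--Yang--Mills connections over normal
varieties}, arXiv:2205.12305.

\bibitem[CW24]{CW} X.~Chen, R.~Wentworth, \emph{A Donaldson--Uhlenbeck--Yau theorem for normal
varieties and semistable bundles on degenerating families}, Math. Ann. 388 (2024), 1903--1935.

\bibitem[Dem92]{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive currents and
intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem[Don12]{Don12} S.~Donaldson, \emph{K\"ahler metrics with cone singularities along a
divisor}, in: Essays in mathematics and its applications, Springer, 2012, 49--79.

\bibitem[GT83]{GT} D.~Gilbarg, N.~Trudinger, \emph{Elliptic partial differential equations of
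second order}, 2nd ed., Springer, 1983.

\bibitem[GR84]{GR} H.~Grauert, R.~Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem[GuT23]{GuTr} V.~Guedj, A.~Trusiani (with an appendix by S.~Boucksom),
\emph{K\"ahler--Einstein metrics with positive curvature near an isolated log terminal
singularity}, arXiv:2306.07900.

\bibitem[GPSS23]{GPSS} B.~Guo, D.~H.~Phong, J.~Song, J.~Sturm, \emph{Sobolev inequalities on
K\"ahler spaces}, preprint, 2023.

\bibitem[GPS24]{GPS} B.~Guo, D.~H.~Phong, J.~Sturm, \emph{Green's functions and complex
Monge--Amp\`ere equations}, J. Differential Geom. 127 (2024).

\bibitem[Hir64]{Hir} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety
over a field of characteristic zero}, Ann. of Math. 79 (1964), 109--326. For complex spaces
see E.~Bierstone, P.~Milman, Invent. Math. 128 (1997), 207--302.

\bibitem[JW16]{JW} A.~Jacob, T.~Walpuski, \emph{Hermitian Yang--Mills metrics on reflexive
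sheaves over asymptotically cylindrical K\"ahler manifolds}, arXiv:1603.07702.

\bibitem[Ou22]{Ou} W.~Ou, \emph{Admissible metrics on compact K\"ahler varieties},
arXiv:2201.04821.

\bibitem[Pan25]{Pan} C.-M.~Pan, \emph{Gauduchon metrics and Hermite--Einstein metrics on
non-K\"ahler varieties}, arXiv:2503.02759.

\bibitem[Pop05]{Pop} D.~Popovici, \emph{A simple proof of a theorem by Uhlenbeck and Yau},
Math. Z. 250 (2005), 855--872.

\bibitem[Ros68]{Ros68} H.~Rossi, \emph{Picard variety of an isolated singular point}, Rice
Univ. Studies 54 (1968), 63--73.

\bibitem[Sim88]{Sim88} C.~Simpson, \emph{Constructing variations of Hodge structure using
Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem[Tom21]{Toma} M.~Toma, \emph{Bounded sets of sheaves on relative analytic spaces},
Ann. H. Lebesgue 4 (2021).

\bibitem[Tsu88]{Tsu} H.~Tsuji, \emph{Existence and degeneration of K\"ahler--Einstein metrics
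on minimal algebraic varieties of general type}, Math. Ann. 281 (1988), 123--133.

\bibitem[UY86]{UY86} K.~Uhlenbeck, S.-T.~Yau, \emph{On the existence of Hermitian--Yang--Mills
connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\end{thebibliography}

\end{document}
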